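# Koszul projections of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the projection of a Veronese variety from an arbitrary point has a Koszul coordinate ring. The classification holds in every dimension and every degree $d$, in characteristic $0$ or greater than $d$, and depends only on $d$ and the cactus rank of the point. Over any field, we also prove a Koszul criterion for centres of arbitrary dimension. For a fixed number of variables, it allows one to delete all but $O(\sqrt N)$ of the $N$ monomial generators of a Veronese ring.

## 1. Introduction

Let $K$ be a field, $n,d\ge2$, and $S=K[x_1,\dots,x_n]$. A subspace $W\subseteq S_d$ generates a standard graded algebra $K[W]=\bigoplus_kW^k$. This is the coordinate ring of the projection of the $d$-th Veronese variety from $\mathbb P(W^\perp)$.

### Previous results

Caviglia [C] proved that $K[W]$ is Koszul when $W$ is spanned by the ternary cubic monomials other than $x_1x_2x_3$. Tancer [T] treated the deletion of $x_1\cdots x_n$ for $n=d\ge4$. Berghofer [B] recently showed that Caviglia's ring has no Koszul filtration. For hyperplanes $W$, the strongest results I know are the following.

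* Vu's theorem [V] treats monomial centres. It says that deleting one monomial gives a Koszul algebra, unless $d\ge3$ and the monomial is $x_i^{d-2}x_j^2$ with $i\ne j$.
* Caviglia and Conca [CC, Theorem 4.1] treat arbitrary centres for $n=d=3$. They ask whether Koszulness persists when one adds variables that do not occur in the centre [CC, Remark 4.4].

In higher codimension, $K[J_d]$ is Koszul if $J$ is a complete intersection of $k$ forms of degree $e$ and $d\ge 2e-e/k$ [CHTV, Corollary 6.10]. For $k=3$ it suffices that $d\ge 3e/2$ [K]. Quadratic generation is known for monomial spaces containing all monomials supported on at most $\lceil (n+1)/2\rceil$ variables [CMN].

### New results

Let $W=\ker F$ with $0\ne F\in S_d^*$. The *apolar ideal* $I$ is the largest homogeneous ideal with $I_d=W$. The ring $G=S/I$ is Artinian Gorenstein of socle degree $d$. Let $m=\dim G_1$ be the number of *essential variables*.

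The *cactus rank* $r$ is the least length of a finite subscheme $\Gamma\subset\mathbb P^{n-1}$, over $\bar K$, with $(I_\Gamma)_d\subseteq W$. Equivalently, $I_\Gamma\subseteq I$, or the centre lies in the span of the Veronese image of $\Gamma$.

**Theorem A.** *Let $W\subset S_d$ be a hyperplane. Assume that $\operatorname{char}K$ is $0$ or greater than $d$, or that $W$ is spanned by monomials, or that $m\le3$. Then $K[W]$ fails to be Koszul exactly in the cases*
$$r=3,\qquad (d,r)=(3,2),\qquad (d,r)=(2,4).$$

This contains both classifications above. Since $r$ is unchanged by adding variables, it also answers the Koszul part of the question of Caviglia and Conca. The third exception does not occur for monomial centres. I do not know whether the hypothesis on the characteristic can be dropped altogether.

**Theorem B.** *Let $K$ be any field, $1\le s\le d-2$, and $W\subseteq S_d$ a subspace with $S_sW=S_{d+s}$. Suppose that some subspace $U\subseteq S_{d-s-1}$ satisfies*
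$$S_{s+1}U\subseteq W,\qquad S_{d-1}U=S_{2d-s-2}.$$
*Then $K[W]$ is Koszul and $W^2=S_{2d}$.*

**Corollary C.** *Let $K$ be any field.*

1. *Let $c\ge1$ and $d\ge2c(c+2)$. Delete from $S_d$ any $c$ monomials whose exponents are all at most $d-c-2$. The remaining monomials generate a Koszul algebra. This fails with $d-c-1$ in place of $d-c-2$.*
2. *For each $n$ there is a constant $C_n$ with the following property. For every $d$ there is a set $\Omega$ of at most $C_nd^{(n-1)/2}$ monomials of degree $d$ such that, for every subspace $W\supseteq\Omega$ of $S_d$, the algebra $K[W]$ is Koszul and $W^2=S_{2d}$. The exponent $(n-1)/2$ is optimal.*

The proofs do not use [V]. This matters because Lemma 3.8 of [V] is false as stated. The complex on $[8]$ whose facets are the complements of $\{1,2\},\{3\},\{4,5\},\{6\},\{7,8\}$ satisfies its hypotheses, but its nerve is a $3$-sphere.

## 2. Preliminaries

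Field extension does not affect the statements, so we assume $K=\bar K$. For a graded module $M$ over a standard graded algebra $A$, put
$$\operatorname{reg}_AM=\sup\{j-i:\operatorname{Tor}_i^A(M,K)_j\ne0\}.$$
Without a subscript, regularity is taken over $S$. Call $M$ *linear* if $\operatorname{Tor}^A_i(M,K)_j=0$ for $j\ne i$. Thus $A$ is Koszul when $K$ is linear. We use the following standard facts; see [CDR] for background.

* **(P1)** If $\cdots\to M_1\to M_0\to M\to0$ is exact, then $\operatorname{reg}_AM\le\sup_i(\operatorname{reg}_AM_i-i)$. Extensions of linear modules are linear. If $A$ is Koszul and $j\ge\operatorname{reg}_AM$, then $M_{\ge j}(j)$ is linear.
* **(P2)** Let $C\to A$ be a finite graded homomorphism with $\operatorname{reg}_CA\le1$. An $A$-module that is linear over $C$ is linear over $A$. Indeed, its first $A$-syzygy, shifted by one, is again linear over $C$.
* **(P3)** Factoring out a regular sequence of linear forms preserves and reflects Koszulness. It also preserves and reflects linearity of any module on which the sequence is regular.
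* **(P4)** A graded algebra retract of a Koszul algebra $A$ is Koszul and is a linear $A$-module [OHH, Proposition 1.4].
* **(P5)** If $M,N$ are finitely generated and $\operatorname{Tor}_1^S(M,N)$ has finite length, then it vanishes in degrees above $\operatorname{reg}M+\operatorname{reg}N+1$ [EHU, Corollary 3.1].

Let $W$ be a hyperplane, and let $W'$ be its image in the $m$-variable polynomial ring $S/(I_1)$. Then $K[W']$ is a retract of $K[W]$. The two cactus ranks agree: a scheme $\Gamma$ for $W$ can be projected to $\operatorname{Proj}S/(I_1)$ from a general complementary linear space. Also $r\ge\dim G_j$ for every $j$.

**Lemma 2.1.** *If $r\ge3$, then $W^k=S_{kd}$ for all $k\ge2$.*

*Proof.* It suffices to treat $k=2$. Suppose $0\ne\varphi\in S_{2d}^*$ kills $W^2$. Let $H$ be its apolar ideal and $h_j=\dim(S/H)_j$. The nonzero bilinear form $\varphi(uv)$ on $S_d$ has radical $H_d$ and vanishes on $W\times W$. Hence $H_d\subseteq W$ and $h_d\le2$.

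Macaulay's bound gives $h_d\ge h_{d+1}\ge\dots\ge h_{2d-1}=h_1$. Since $h_1=1$ forces $h_d=1$, we get $h_d=h_{d+1}$. By Gotzmann's persistence theorem [BH, §4.3], $H_d$ defines a scheme $\Gamma$ of length $h_d$. Comparing codimensions gives $(I_\Gamma)_d=H_d\subseteq W$, so $r\le2$. ∎

**Lemma 2.2.** *Let $V'\subseteq S_1$, let $\pi:S\to\operatorname{Sym}V'$ be a graded retraction, and put $F_0=F\circ\pi$. If $F_0$ has cactus rank at least $3$ and $K[\ker F_0]$ is Koszul, then $K[\ker F]$ is Koszul.*

*Proof.* Scaling $(\ker\pi)_1$ by $t$ gives a family $F_t$, $t\in K$, whose members with $t\ne0$ are equivalent to $F$. The open condition $(\ker F_t)^2=S_{2d}$ holds at $t=0$, hence for all $t$. So
$$K[\ker F_t]=K\oplus\ker F_t\oplus S_{2d}\oplus S_{3d}\oplus\cdots.$$
In each internal degree, the bar complexes of these algebras form a complex of vector bundles on the $t$-line. The claim follows from upper semicontinuity of homology. ∎

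## 3. A lifting theorem

Let $R$ be a standard graded algebra, $W\subseteq R_d$ and $A=K[W]$. Let $R^{[e]}=\bigoplus_{k\ge0}R_{e+kd}$, an $A$-module graded by $k$. For $s\ge1$, call $(R,W)$ **$s$-good** if $A$ is Koszul and $R^{[e]}$ is linear over $A$ for all $e\ge s$. **Good** means $1$-good.

We test this by iterating kernels, in the spirit of the kernel bundle method for complete linear systems [P]. For a finitely generated $R$-module $N$ generated in degree $0$, put
$$Z(N)=\ker(N_0\otimes R\to N).$$
Let $N^+\subseteq Z(N)(d)$ be the submodule generated by $Z(N)_d\cap(N_0\otimes W)$. Set $N^0=K$ and $N^{i+1}=(N^i)^+$.

**Lemma 3.1.** *The pair $(R,W)$ is $s$-good if and only if every $N=N^i$ satisfies*

* **(C1)** $N^+_j=Z(N)_{d+j}$ *for all $j\ge s$;*
* **(C2)** $A_{k-1}N_0^+=Z(N)_{kd}\cap(N_0\otimes A_k)$ *for all $k\ge2$.*

*Proof.* Put $T_i=N^i_0$. Then $T_0=K$, $T_1=W$, and $T_{i+1}=\ker(T_i\otimes A_1\to T_{i-1}\otimes A_2)$. Thus $T_\bullet\otimes A$ is the linear strand of the minimal resolution of $K$. It resolves $K$ exactly when (C2) holds for all $i$. In that case, for $e,k\ge1$,
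$$\operatorname{Tor}^A_i(K,R^{[e]})_{i+k}=Z(N^i)_{e+kd}\big/N^{i+1}_{e+(k-1)d}.$$
These groups vanish for all $e\ge s$ exactly when (C1) holds. ∎

**Theorem 3.2.** *Let $1\le s\le d-2$. Let $J\subsetneq S$ be a homogeneous ideal with $J_d\subseteq W\subseteq S_d$, and put $R=S/J$ and $\bar W=W/J_d$. Assume $\operatorname{reg}R\le2d-s-3$ and one of the following.*

* **(L1)** *$J$ is generated in degrees at most $d-s-1$.*
* **(L2)** *$s=1$, $W$ is a hyperplane, and $J=I$ is generated in degrees $2,\dots,d-1$. Moreover, $I_{d-1}$ is spanned by the forms $h_k$ occurring in relations $\sum_kx_kh_k=0$ with all $h_k\in I_{d-1}$.*

*If $(R,\bar W)$ is $s$-good, then $(S,W)$ is $s$-good, and $J_{kd}\subseteq W^k$ for all $k$.*

*Proof.* Bars denote objects formed from $(R,\bar W)$. Let $\mathcal C$ be the class of finite direct sums of the modules $\bar N^i$. It is closed under $+$, and its members satisfy (C1) and (C2).

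Every $\bar N\in\mathcal C$ has $\operatorname{reg}\bar N\le d-2$. This holds for $K$. If it holds for $\bar N$, then $\operatorname{reg}Z(\bar N)\le2d-s-3$. By (C1), the quotient $Z(\bar N)_{\ge d}(d)/\bar N^+$ lives in degrees below $s$. So $\operatorname{reg}\bar N^+\le\max(d-s-3,s)\le d-2$.

We prove by induction that each $N=N^i$ has the following properties, and verify (C1) and (C2) along the way.

* **(a)** $\operatorname{reg}N\le s$, and $N$ is locally free on the punctured spectrum of $S$.
* **(b)** There is a surjection $\pi:N\to\bar N$ with $\bar N\in\mathcal C$, bijective in degree $0$, whose kernel agrees with $JN$ in degrees $\ge d-1$.

Both hold for $K$. Assume them for $N$, and write $T=N_0$, $Z=Z(N)$ and $\bar Z=Z(\bar N)$. Then $\operatorname{reg}Z\le s+1\le d-1$.

*Step 1.* The natural map $\rho:Z\to\bar Z$ has cokernel $\ker\pi/JN$, so it is onto in degrees $\ge d-1$. Its kernel is $X=Z\cap(T\otimes J)$, and $X/JZ=\operatorname{Tor}^S_1(N,R)$. By (a) and (P5),
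$$X_j=(JZ)_j\qquad(j\ge2d-1).\tag{3.1}$$

*Step 2.* Let $j\ge d$. Both $\operatorname{Tor}^S_2(\bar N,K)_{j+1}$ and $\operatorname{Tor}^S_1(R,K)_{j+1}$ vanish, so $\operatorname{Tor}^S_1(\bar Z,K)_{j+1}=0$. The Koszul complex computes this group from $\bar Z_{j-1},\bar Z_j,\bar Z_{j+1}$. It therefore also vanishes for $\bar Z_{\ge d-1}$. In the exact sequence
$$0\to X_{\ge d-1}\to Z_{\ge d-1}\to\bar Z_{\ge d-1}\to0,$$
the middle term is generated in degree $d-1$. Hence $X_{j+1}=S_1X_j$ for $j\ge d$.

Now $N_0^+=\rho^{-1}(\bar N_0^+)$ contains $X_d$ and maps onto $\bar N_0^+$. We obtain an exact sequence
$$0\to X_{\ge d}(d)\to N^+\to\bar N^+\to0.\tag{3.2}$$
Thus (C1) for $\bar N$ gives (C1) for $N$. Since $Z_{\ge d}(d)$ is linear over $S$ and locally free on the punctured spectrum, (a) follows for $N^+$.

*Step 3.* We claim that
$$X_{d+j}=J_jN_0^+\qquad(j\ge d-1).\tag{3.3}$$
By (3.1), $X_{d+j}$ is the sum of the spaces $J_eZ_{d+j-e}$, where $e$ runs over the degrees of the generators of $J$. By (C1), such a space lies in $J_jN_0^+$ whenever $j-e\ge s$. This proves (3.3) under (L1).

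Under (L2), only $j=e=d-1$ remains. Here $\bar W=0$, so $\bar N=T$, $\bar Z=T\otimes G_{\ge1}$, and $Z_d/N_0^+=T\otimes G_d$. Multiplication induces a surjection
$$I_{d-1}\otimes T\otimes G_d\longrightarrow I_{d-1}Z_d/I_{d-1}N_0^+.$$
Since $Z_{d-1}\to T\otimes G_{d-1}$ is onto, this map kills $\sum_kh_k\otimes t\otimes x_kg$ for every relation $\sum_kx_kh_k=0$, every $t\in T$ and every $g\in G_{d-1}$. Let $g$ run over the basis dual to $x_1,\dots,x_n$ under the Gorenstein pairing. We see that each $h_k\otimes T\otimes G_d$ is killed. By (L2) the map is zero, which proves (3.3).

Regard $X_d$ as a sum of copies of $K$ in degree $0$, and choose a linear projection $N_0^+\to X_d$. By (3.2) and (3.3), the resulting map $N^+\to\bar N^+\oplus X_d$ satisfies (b).

*Step 4.* For $N=K$, (3.3) reads $J_{d+j}=J_jW$. Hence $J_{kd}\subseteq A_k$ for all $k$. For general $N$ and $k\ge2$, (3.3) now gives $X_{kd}\subseteq A_{k-1}N_0^+$. So (C2) for $\bar N$ gives (C2) for $N$. ∎

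**Proof of Theorem B.** Take $J=(U)$. Then $R_j=0$ for $j\ge2d-s-2$, so $\operatorname{reg}R\le 2d-s-3$ and $K[\bar W]=K\oplus\bar W$. Over this algebra every module generated in degree $0$ is linear. The modules $R^{[e]}$ with $e\ge s$ are generated in degree $0$, because $S_sW=S_{d+s}$. By Theorem 3.2, $(S,W)$ is $s$-good and $W^2\supseteq J_{2d}=S_{2d}$. ∎

Taking $s=1$ and $U=I_{d-2}$ gives the following.

**Corollary 3.3.** *If $d\ge4$ and the apolar ideal of a hyperplane $W$ is generated in degrees at most $d-2$, then $(S,W)$ is good.*

## 4. At most three essential variables

In this section the characteristic is arbitrary.

**Proposition 4.1.** *Let $W$ be a hyperplane with $m\le3$. If $d\ge3$ and $r\ge4$, or if $d\ge4$ and $r=2$, then $(S,W)$ is good.*

We always apply Theorem 3.2 with $s=1$, and write $\bar A=K[\bar W]$. Taking $J=(I_1)$ reduces the proposition to $n=m\in\{2,3\}$.

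### 4.1. Two variables

Here $I=(f,g)$ is a complete intersection with $\deg f=r\le\deg g=d+2-r$. If $r\ge4$, use Corollary 3.3. If $r=2$, take $J=(f)$. Then $\bar A=K[g]$, and each $R^{[e]}$ with $e\ge1$ is free on two generators of degree $0$. Theorem 3.2 applies.

### 4.2. Three variables: setup

Now $n=m=3$ and $r\ge4$. By the Buchsbaum–Eisenbud theorem [BE], $I$ has an odd number of minimal generators $g_i$, whose syzygies are minimally generated by the rows of an alternating matrix $(\phi_{ij})$. Here
$$\deg\phi_{ij}=d+3-\deg g_i-\deg g_j,$$
and $\phi_{ij}=0$ if this number is not positive.

Call a syzygy *special* if it involves only the quadrics among the $g_j$. The degree formula shows that no generator has degree above $d$. It also shows that the row of a generator of degree $d$ is special, with linear entries.

### 4.3. Ternary cubics

Let $d=3$. Then $I_2$ is spanned by three quadrics, which have no common factor since $I_1=0$. Suppose $I$ has at least five generators. Then the quadrics have two independent linear syzygies. These form a $2\times3$ matrix of rank two, whose signed minors are the quadrics up to a common scalar. By the Hilbert–Burch theorem, the quadrics generate the ideal of a scheme of length $3$. This contradicts $r\ge4$. So $I$ is a complete intersection of three quadrics.

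We extend the argument of Caviglia and Conca to the modules $S^{[e]}$. For a bigraded module write $M_\Delta=\bigoplus_kM_{(k,k)}$. They construct a bigraded algebra $C$ mapping onto the Rees algebra $\mathcal R$ of $I$, with the following properties [CC, Proposition 2.2 and proof of Theorem 3.2].

* $C_\Delta$ is Koszul, and $\operatorname{reg}_{C_\Delta}C(-a,-b)_\Delta=\max(a,b)$ for all $a,b\in\mathbb Z$.
* There is a complex whose $i$-th term is $C(-i,-i)$ for even $i$ and $C(-i-1,-i)$ for odd $i$. Its homology is $\mathcal R$ for $i=0$, zero for even $i>0$, and $S(-i-3,-i)$ for odd $i$. Here $S_j$ has bidegree $(j,0)$.

Twist this complex by $(e,0)$ with $e\in\{0,1,2\}$ and apply $\Delta$. The higher homology disappears, because $S_{e-3}=0$. We get a resolution of $\bigoplus_k(I^k)_{3k+e}$. This module is $A$ for $e=0$. It is $S^{[e]}$ for $e=1,2$, since $S_1W=S_4$.

By (P1), $\operatorname{reg}_{C_\Delta}A\le1$, and $S^{[1]},S^{[2]}$ are linear over $C_\Delta$. By (P2), $A$ is Koszul and these two modules are linear over $A$. Finally, $S^{[3]}$ is an extension of $K$ by $A_{\ge1}(1)$, and $S^{[e+3]}=(S^{[e]})_{\ge1}(1)$. So $(S,W)$ is good.

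### 4.4. Ternary forms of degree $d\ge4$

**Case 1: $\dim I_2\le1$.** There is no nonzero special syzygy, so $I$ is generated in degrees below $d$. We check (L2).

Let $\psi\in I_{d-1}^*$ kill all the forms $h_k$ in (L2). The relations $x_i(x_jh)-x_j(x_ih)=0$ show that $\psi$ kills $S_1I_{d-2}$. If $g_j$ is a cubic, the relation $\sum_i\phi_{ij}g_i=0$ has degree $d$. Writing it as $\sum_kx_kh_k=0$ and applying $\psi$ to each $h_k$ gives
$$\sum_{\deg g_i=d-1}\psi(g_i)\phi_{ij}=0.$$
For $\deg g_j\ge4$ this equation holds by degree. So the corresponding combination of rows is special, hence zero. Therefore $\psi=0$, and (L2) holds. The pair $(G,0)$ is good and $\operatorname{reg}G=d\le2d-4$, so Theorem 3.2 applies.

**Case 2: $I$ contains a saturated ideal $J$, generated in degrees at most $d-2$, such that $R=S/J$ has Hilbert function $1,3,4,4,\dots$.** This occurs whenever $I$ contains two coprime quadrics. We have $\operatorname{reg}R=2$, so it suffices to show that $(R,\bar W)$ is good.

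Dehomogenize by a linear nonzerodivisor. This identifies every $R_j$ with $j\ge2$ with a $4$-dimensional algebra $O$, and $R_1$ with a hyperplane containing $1$. Write $\bar W=\ker\lambda\subset O$. Since $r\ge4$, it contains no nonzero ideal. In particular it is not a maximal ideal, so it contains a unit $u$.

The form $\lambda(uab)$ on $O$ is nondegenerate, and $H=u^{-1}\bar W$ is the orthogonal of the isotropic vector $1$. The induced form on $H/K$ is nondegenerate. Hence $H^2=O$, and
$$E=\bar A/u\bar A\cong K\oplus H/K\oplus O/H$$
is Gorenstein with Hilbert function $1,2,1$. The annihilator of a nonzero linear form $a\in E$ is generated by one linear form, and $E_{\ge1}/aE\cong K(-1)$. So all ideals of $E$ generated by linear forms have linear resolutions. In particular $E$ is Koszul.

For $e\ge2$, the module $R^{[e]}/uR^{[e]}$ is $K^4$. For $e=1$ it has Hilbert function $3,1$. It is generated in degree $0$, since otherwise $HR_1=R_1$, and $R_1$ would be an ideal containing $1$. By Gorenstein duality it is then a sum of copies of $K$ and a shifted ideal of $E$ generated by linear forms. By (P3), $(R,\bar W)$ is good.

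**Case 3: $I_2=\ell L$, where $\ell\in S_1$ and $L\subseteq S_1$ has dimension at least $2$.** This is the only remaining possibility. Since $\ell\notin I$, we have $\dim L=2$. Put $P=S/(L)$.

The functional $g\mapsto F(\ell g)$ is a nonzero multiple of evaluation at the point defined by $L$. So $I:\ell$ agrees with $(L)$ in degrees below $d$. Hence
$$I_j\subseteq(L)\quad(j<d),\qquad I_j\cap(\ell)=(\ell L)_j\quad(j\le d).\tag{4.1}$$
As $G$ is Artinian, $I$ has a generator $h\notin(L)$ of degree $d$. The special syzygies form a cyclic module. So the row of $h$ is the only special row, and its entries span $L$. In particular, $h$ is the only generator of degree $d$.

**Case 3a: $d\ge5$, and $I$ has a cubic generator $c$.** Let $L=\langle x_1,x_2\rangle$. By (4.1), $c=ax_1+bx_2$ and $\ell\nmid c$. So $J=(\ell L,c)$ has height two and is the ideal of maximal minors of
$$\begin{pmatrix}x_2&-x_1&0\\a&b&\ell\end{pmatrix}.$$
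By Hilbert–Burch, we are in Case 2.

**Case 3b: $d\ge5$, and $I$ has no cubic generator.** A generator of degree $d-1$ would have a special row. So the generators other than $h$ have degree at most $d-2$. Let $J$ be the ideal they generate. The entries in the column of $h$ generate $J:h$, so there is an exact sequence
$$0\to P(-d)\xrightarrow{\,h\,}R\to G\to0.$$
Thus $\operatorname{reg}R\le d$, and $\bar A=K[h]$ is a polynomial ring. For $e\ge1$, the module $R^{[e]}$ is a sum of $K[h]$ and copies of $K$. Theorem 3.2 applies.

**Case 3c: $d=4$.** Take $J=(\ell L)$, so $\operatorname{reg}R=1$. Put $R'=S/(\ell)$ and $\bar I=I/J$. We have
$$0\to P(-1)\xrightarrow{\,\ell\,}R\to R'\to0.\tag{4.2}$$
By (4.1), $\bar W\to R'_4$ is bijective, the $2$-dimensional space $\bar I_3$ embeds in $R'_3$, and $\ell\bar I_3=0$. Also $\dim R_1\bar I_3=4$, because $h$ is the only quartic generator.

Choose a basis $\ell,y,z$ of $S_1$, and a basis $u_1,\dots,u_4$ of $R'_3$ with $u_3,u_4\in\bar I_3$. Map variables $a_i,b_i$ to the lifts in $\bar W$ of $yu_i,zu_i$. For $i\in\{3,4\}$, the minor $a_ib_j-b_ia_j$ maps into $u_i\ell R=0$. So $\bar A$ is a quotient of
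$$D=K[a_1,b_1,\dots,a_4,b_4]\big/\big(a_ib_j-b_ia_j:\{i,j\}\ne\{1,2\}\big).$$
With the columns ordered $1,3,4,2$, these five minors form a Gröbner basis [HHHKR, Theorem 1.1]. Thus $D$ is Koszul. By (P4), both
$$Q=D/(a_3,b_3,a_4,b_4)=K[a_1,b_1,a_2,b_2]\quad\text{and}\quad M=(a_3,b_3)D\,(1)$$
are linear $D$-modules.

The missing minor $\delta=a_1b_2-b_1a_2$ is killed by $a_3,b_3,a_4,b_4$ and is nonzero in $Q$. So $\delta D\cong Q(-2)$ and $\delta D\cap(a_3,b_3)=0$. The Segre ring $\Sigma=D/\delta D$ and its quotient by $(a_3,b_3)$ are Cohen–Macaulay, with Hilbert series $(1+3t)/(1-t)^5$ and $(1+2t)/(1-t)^4$. Hence $M$ is a maximal Cohen–Macaulay $\Sigma$-module with Hilbert series $(2+2t)/(1-t)^5$.

Let $\Theta$ be a basis of the $3$-dimensional kernel of $D_1\to\bar W$. Then $\Sigma/\Theta\Sigma=R'^{[0]}$ is the ring of the rational normal quartic, of dimension $2$. So $\Theta$ is regular on $\Sigma$ and on $M$. It is regular on $Q$ because $a_3,b_3,a_4,b_4$ have independent images in $\bar W$. Hence it is regular on $D$.

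The natural surjections
$$D/\Theta D\to\bar A,\qquad Q/\Theta Q\to P^{[0]},\qquad M/\Theta M\to u_3R'^{[1]}\cong R'^{[1]}$$
are isomorphisms, by comparing Hilbert functions. For the first, both sides have dimension $4k+2$ in each degree $k\ge2$, by Lemma 2.1.

By (P3), $\bar A$ is Koszul, and $R'^{[1]}$ and $P^{[e]}\cong P^{[0]}$ are linear. The sequence $0\to P^{[0]}(-2)\to\bar A\to R'^{[0]}\to0$ gives $\operatorname{reg}_{\bar A}R'^{[0]}\le1$. The exact sequences
$$0\to R'^{[e-2]}\to(R'^{[e-1]})^2\to R'^{[e]}\to0\qquad(e\ge2)$$
then show that $R'^{[e]}$ is linear for all $e\ge1$. By (4.2), so is $R^{[e]}$. Theorem 3.2 applies, and Proposition 4.1 is proved. ∎

## 5. Reduction to three variables

**Proposition 5.1.** *Let $d\ge3$ and $m\ge4$, in characteristic $0$ or greater than $d$. For some $3$-dimensional $V'\subset S_1$, the restriction of $F$ to $\operatorname{Sym}^dV'$ has cactus rank at least $4$.*

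*Proof.* Identify $F$ with the form $f(v)=F(v^d)$ on $S_1$. Then $m$ is the least number of linear forms in which $f$ can be written.

A non-collinear scheme of length $3$ in the plane consists of three points, a point and a tangent vector, a curvilinear triple point, or a fat point. In suitable coordinates, the Veronese spans are
$$\langle x^d,y^d,z^d\rangle,\quad\langle x^d,x^{d-1}y,z^d\rangle,\quad\langle x^d,x^{d-1}z,x^{d-1}y+x^{d-2}z^2\rangle,\quad x^{d-1}\langle x,y,z\rangle.$$
So a ternary form of cactus rank at most $3$ is binary or is equivalent to one of
$$x^{d-2}(xy+z^2),\qquad x^{d-1}y+z^d,\qquad x^d+y^d+z^d.$$
If the proposition fails, the restriction of $f$ to a general plane has one of these four types. We rule out each. By Bertini's theorem, a general restriction preserves the degrees and multiplicities of the irreducible factors of $f$.

*Binary type.* Then $f$ is a product of linear forms, any three of which are dependent. So $m\le2$.

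*Type $x^{d-2}(xy+z^2)$.* Then $f=\ell^{d-2}q$, where the quadric $q$ has rank one on $\ell=0$. So $q=\ell\ell'+\ell''^2$ and $m\le3$.

*Type $x^{d-1}y+z^d$.* Every point of a general plane section has the same multiplicity on the section as on the hypersurface $f=0$. Indeed, pairs consisting of a plane and a point of its section form a variety of dimension one more than the Grassmannian. The multiplicity rises only if the plane lies in the tangent cone, a condition of codimension at least two.

So the locus of multiplicity $\ge d-1$ meets a general plane in exactly one point. It therefore contains a linear space $x=z=0$ of codimension two. With $w_i$ the other coordinates,
$$f=p_0(x,z)+\sum_iw_ip_i(x,z),\qquad\deg p_i=d-1\ \text{ for } i\ge1.$$
The tangent cone $\sum_iw_ip_i$ at a general point of this space is a $(d-1)$-st power. A sum of two independent $(d-1)$-st powers is not such a power. So the $p_i$ with $i\ge1$ are proportional, and $m\le3$.

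*Type $g=x^d+y^d+z^d$.* All ternary restrictions of $f$ lie in the closure of the $GL_3$-orbit of $g$. This orbit is smooth of dimension at most $9$. Its tangent space at $g$ contains, and hence equals, the $9$-dimensional space $\mathcal T=(x^{d-1},y^{d-1},z^{d-1})_d$.

Write $f=g+f_1+f_2+\cdots$, with $f_k$ of degree $k$ in the other coordinates $w$. After adding linear forms in $w$ to $x,y,z$, we may assume that no monomial of any $f_k$ is divisible by $x^{d-1}$, $y^{d-1}$ or $z^{d-1}$. Since $m\ge4$, there is a least $k$ with $f_k\ne0$. Choose a constant vector $c$ with $h=f_k(x,y,z,c)\ne0$.

For a linear form $\ell(x,y,z)$, substituting $w=t\ell c$ gives a curve $g+t^k\ell^kh+\cdots$ in the orbit closure. Hence $\ell^kh\in\mathcal T$. The powers $\ell^k$ span all forms of degree $k$, so $(x,y,z)^kh$ lies in $(x^{d-1},y^{d-1},z^{d-1})$. But $3(d-2)\ge d$, so each monomial of $h$ divides a monomial of degree $d$ with all exponents at most $d-2$. This is a contradiction. ∎

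## 6. Quadrics

Let $d=2$. Then $m$ is the rank of the bilinear form $F(uv)$ on $S_1$. Under the hypotheses of Theorem A we have $r=m$. Indeed, the form is diagonalizable unless it is alternating in characteristic $2$. In that case the hypotheses force $m=2$, and then $r=2$.

### 6.1. Rank two is Koszul

In any characteristic we may write $I=(x_1^2,q,x_3,\dots,x_n)$, with $q\in K[x_1,x_2]_2$ containing the term $x_2^2$. Since $S_1W=S_3$, the algebra $A=K[W]$ is the sum of $K[x_1^2,q]$ and the even part of $(x_3,\dots,x_n)$.

Put $S'=K[x_1,x_3,\dots,x_n]$ and $\mathfrak z=(x_3,\dots,x_n)S'$. Let $C=S'^{[0]}[q]$ and $M=\bigoplus_{k\ge0}\mathfrak z_{2k+1}$. From $S=S'[q]\oplus x_2S'[q]$ we get
$$A\cong C\oplus(M\otimes K[q])(-1).$$
The Veronese ring $S'^{[0]}$ is Koszul, and $S'^{[1]}$ is linear over it [ABH]. The Koszul complex of $\mathfrak z$ therefore gives a resolution of $M$ whose $i$-th term has regularity at most $\lceil i/2\rceil$ over $S'^{[0]}$. So $M$ is linear and $\operatorname{reg}_CA\le1$. By (P2), $A$ is Koszul.

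### 6.2. Rank four is not Koszul

By (P4) we may take $n=4$. By Lemma 2.1, the Hilbert series is $H_A(t)=(1+6t+t^2)/(1-t)^4-t$. Hence
$$\frac1{H_A(-t)}=\frac{(1+t)^4}{(1-3t)^2+t(1-4t+6t^2)+4t^4+t^5}.$$
This function has a pole, but none on the positive real axis. By Pringsheim's theorem its Taylor series has a negative coefficient. If $A$ were Koszul, this series would be the Poincaré series of $K$, which is impossible.

### 6.3. Rank at least five is Koszul

Assume $\operatorname{char}K\ne2$. By Lemma 2.2 it suffices to treat rank five. So let $F(x_i^2)=1$ for $i\le5$, and let $F$ vanish on all other monomials. Let $\Lambda=\operatorname{Ext}_S(K,K)$, the exterior algebra on the basis $\theta_1,\dots,\theta_n$ dual to the variables.

A *system* is a pair of vector spaces $(X_0,X_1)$ with linear maps $\xi_1,\dots,\xi_5:X_0\to X_1$. Call it *rigid* if, for every $3$-subset $\sigma\subset[5]$, the equations
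$$\xi_jv_k=\xi_kv_j\qquad(j,k\in\sigma)\tag{6.1}$$
have only the zero solution in $X_0$. In a rigid system no nonzero vector is killed by two of the $\xi_i$. Subsystems and extensions of rigid systems are rigid.

Two consecutive components of a graded $\Lambda$-module form a system, with $\xi_i=\theta_i$. Clearly $(\Lambda^0,\Lambda^1)$ is rigid. So is $(\Lambda^1,\Lambda^2)$: there (6.1) forces $v_k=c_k\theta_k$ with $c_j=-c_k$ for $j\ne k$, whence $2c_k=0$.

**Lemma 6.1.** *For a rigid system define $\omega_b:\Lambda^b\otimes X_0\to\Lambda^{b+1}\otimes X_1$ by*
$$\omega(\lambda\otimes a)=\sum_{i=1}^5\lambda\theta_i\otimes\xi_ia.$$
*Then $\omega_0$ and $\omega_1$ are injective, and the systems $(\operatorname{coker}\omega_0,\operatorname{coker}\omega_1)$ and $(\ker\omega_2,\ker\omega_3)$ are rigid.*

*Proof.* Let $j,k,l\in[5]$ be distinct. We make two observations.

1. If $a\in X_0$ and $\omega(a)\equiv0$ modulo $(\theta_j,\theta_k,\theta_l)$, then $a=0$. Indeed, two of the $\xi_i$ kill $a$.
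2. If $\omega(\sum_i\theta_i\otimes a_i)\equiv0$ modulo $(\theta_j,\theta_k)$, then $a_i=0$ for $i\ne j,k$. For $i\le5$ this is rigidity for the complementary triple. For $i>5$, three of the maps $\xi$ kill $a_i$.

These give the two injectivity statements.

Next, let $v_j\in\Lambda^1\otimes X_1$, $j\in\sigma$, solve (6.1) modulo the image of $\omega_1$. By observation 2, there are $a_{jk}\in X_0$ with
$$\theta_j\big(v_k-\omega(a_{jk})\big)=\theta_k\big(v_j-\omega(a_{kj})\big)\qquad(j\ne k).$$
Thus $v_k\equiv\omega(a_{jk})$ modulo $(\theta_j,\theta_k)$. By observation 1, $a_{jk}=a_k$ is independent of $j$. Rigidity of $(\Lambda^1,\Lambda^2)\otimes X_1$ now gives $v_k=\omega(a_k)$. So the cokernel system is rigid.

Finally, let $v_j\in\ker\omega_2$ solve (6.1). Expand the $v_j$ in monomials in the $\theta_i$ with $i\notin\sigma$. The coefficients of each nonconstant monomial solve (6.1) in exterior degree $0$ or $1$, so they vanish. Hence $v_j$ involves only the $\theta_i$ with $i\in\sigma$. Then $\omega(v_j)=0$ implies that its coefficients in $X_0$ are killed by both $\xi_i$ with $i\in[5]\setminus\sigma$. So $v_j=0$. ∎

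Write $E^b(M)_j=\operatorname{Ext}_S^b(M,K)_{-j}$. The long exact sequences of Ext are $\Lambda$-linear. We show by induction that each module $N=N^i$ of §3 has $\operatorname{reg}N\le1$, and that the systems
$$\mathcal X(N)=\big(E^0(N)_0,E^1(N)_1\big),\qquad\mathcal X'(N)=\big(E^1(N)_2,E^2(N)_3\big)$$
are rigid. This holds for $K$.

Assume it for $N$. Put $T=N_0$, $Z=Z(N)$ and $Y=Z_{\ge2}(2)$. Then $Y$ is linear over $S$. The sequence $0\to Z_{\ge2}\to Z\to Z/Z_{\ge2}\to0$ gives exact sequences
$$0\to E^{b+1}(N)_{b+2}\to E^b(Y)_b\xrightarrow{\ \partial\ }\Lambda^{b+1}\otimes Z_1^*.\tag{6.2}$$

View $T$ as a module concentrated in degree $0$. Let $\varphi:Y\to T$ be given by $1\otimes F$ on $Y_0=Z_2$. For $z=\sum_jt_j\otimes x_j\in Z_1$, the element $\varphi(x_iz)$ is $t_i$ if $i\le5$ and zero otherwise. So on $T^*$ the composite $\partial\varphi^*$ agrees, up to sign, with the map $\omega$ of the system $\mathcal X(N)=(T^*,Z_1^*)$. By $\Lambda$-linearity they agree up to sign in all degrees.

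Since $\omega_0$ is injective, $\varphi$ is onto. So $N'=\ker\varphi$ has regularity at most $1$, and there are exact sequences
$$0\to E^{b-1}(N')_b\to\Lambda^b\otimes T^*\xrightarrow{\varphi^*}E^b(Y)_b\to E^b(N')_b\to0.\tag{6.3}$$
Since $\omega_1$ is injective, $E^0(N')_1=0$. Thus $N'$ is generated in degree $0$. It follows that $N'=N^+$, and (C1) holds with $s=1$.

By (6.3), $\mathcal X'(N^+)$ is a subsystem of $(\ker\omega_2,\ker\omega_3)$. By (6.2), (6.3) and the injectivity of $\omega_0$ and $\omega_1$, there is an exact sequence of systems
$$0\to\mathcal X'(N)\to\mathcal X(N^+)\to(\operatorname{coker}\omega_0,\operatorname{coker}\omega_1).$$
Lemma 6.1 completes the induction.

It remains to check (C2). We have $A_k=S_{2k}$ for $k\ge2$. For $k\ge3$, (C2) therefore follows from (C1). For $k=2$ it says $WN_0^+=N_2^+$, which is the surjectivity of $\varphi$ for the module $N^+$. By Lemma 3.1, $A$ is Koszul.

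## 7. Proof of Theorem A

*The exceptional cases.* The case $(d,r)=(2,4)$ is §6.2. The other two are classical obstructions.

If $(d,r)=(3,2)$, then $m=2$. The two-variable retract is generated by a base-point-free net of binary cubics. It is the ring of a plane cubic, which is not Koszul.

If $r=3$, then by Lemma 2.1 the system $W$ embeds $\mathbb P^{n-1}$ with coordinate ring $K[W]$. A scheme $\Gamma$ of length $3$ with $(I_\Gamma)_d\subseteq W$ imposes only two conditions on $W$, so its image lies on a line. If $K[W]$ were quadratic, this trisecant line would lie in the embedded $\mathbb P^{n-1}$. But every curve there has degree divisible by $d$.

*All other cases.* If $r=1$, then in suitable coordinates $W$ is spanned by the monomials other than $x_1^d$. This algebra has a quadratic Gröbner basis [S, Theorem 14.2]. The remaining cases with $d=2$ are in §6. Let $d\ge3$ and $r\ge 2$.

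* If $m\le3$, use Proposition 4.1.
* If $m\ge4$ and the characteristic is $0$ or greater than $d$, use Proposition 5.1, Proposition 4.1 and Lemma 2.2.
* If $m\ge4$ and $W$ omits the monomial $x^a$, then $I=(x_1^{a_1+1},\dots,x_n^{a_n+1})$ is generated in degrees at most $d-2$. Use Corollary 3.3. ∎

To recover Vu's statement, note that $x_1^{d-a}x_2^a$ with $2a\le d$ has $r=a+1$. A monomial in at least three variables has $r\ge4$. For $d\ge4$ this follows from $\dim G_2\ge4$. For $x_1x_2x_3$, a scheme of length $3$ would have $(I_\Gamma)_2=I_2$, but $I_2$ has no common zero.

## 8. Proof of Corollary C

**(1)** We apply Theorem B with $s=c$. Put $e=d-c-1\ge d/2$. Let $U$ be spanned by the monomials of degree $e$ that divide no deleted monomial. Then $S_{c+1}U\subseteq W$, and every $x_i^e$ lies in $U$.

We must show that each monomial $b$ of degree $d+c$ has a divisor in $W$, and each of degree $d+e-1$ has a divisor in $U$. We may assume that all exponents of $b$ are less than $e$.

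If $\deg b=d+c$, write $b$ as a word with weakly increasing indices. Its $c+1$ consecutive subwords of length $d$ have strictly increasing index sums. So they are distinct, and one of them is not deleted.

If $\deg b=d+e-1$, collect the full powers of the variables in $b$ until the degree first reaches $d/2$. This gives $b=b'b''$ with coprime factors, both of degree at least $d/2$. For each $k$ with
$$\max(0,e-\deg b'')\le k\le\min(e,\deg b'),$$
choose a divisor $u_k$ of $b$ of degree $e$, having degree $k$ in the variables of $b'$. The number of such $k$ is
$$1+\min(e,\deg b',\deg b'',d-1)>c(c+2).$$
A deleted monomial of degree $\alpha$ in those variables can be divisible by $u_k$ only if $\alpha-c-1\le k\le\alpha$. So each deleted monomial excludes at most $c+2$ values of $k$, and some $u_k$ lies in $U$.

For sharpness, put $y_i=x_1^{d-i}x_2^i$ and delete $y_{c+1},\dots,y_{2c}$. Their exponents are at most $d-c-1$. Neither $y_0^2$ nor $y_0y_{2c+1}$ has another factorization into two remaining monomials. So the relation $y_0^2y_{2c+1}=y_1y_c^2$ is not generated by quadrics.

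**(2)** Let $\Pi(k,q)$ be the set of monomials of degree $k$ in which all exponents but at most one are divisible by $q$. It has at most $n(k/q+1)^{n-1}$ elements. Every monomial of degree at least $k+(n-1)(q-1)$ has a divisor in $\Pi(k,q)$. To find one, round the first $n-1$ exponents down to multiples of $q$, and take the first $k$ letters of the sorted word.

Put
$$q=\lceil\sqrt d\,\rceil,\qquad s=(n-1)(q-1),\qquad q'=\lceil d/(n-1)\rceil.$$
For the finitely many $d<s+2$, let $\Omega$ consist of all monomials of degree $d$. Otherwise let $U$ be spanned by $\Pi(d-s-1,q')$, which has at most $n^n$ elements. Let $\Omega$ consist of $\Pi(d,q)$ and the monomials of $S_{s+1}U$.

Since $(n-1)(q'-1)\le d-1$, Theorem B applies to every $W\supseteq\Omega$. Moreover
$$|\Omega|\le n(\sqrt d+1)^{n-1}+n^n(s+2)^{n-1}=O_n\big(d^{(n-1)/2}\big).$$
The exponent is optimal because $W^2=S_{2d}$ forces $(\dim W)^2\ge\dim S_{2d}$. ∎
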